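# Two-positive Ricci curvature: all fundamental groups and no stable obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metric has two-positive Ricci curvature if the sum of its two smallest Ricci eigenvalues is positive. We prove that, in every dimension $n\ge4$, every finitely presented group is the fundamental group of a closed $n$-manifold with two-positive Ricci curvature. We also prove that for every closed manifold $X$, the product $X\times S^m$ carries such a metric for all large $m$. This follows from a third result: every closed manifold of dimension at least five admits two-positive Bakry–Émery Ricci curvature.

## 1. Introduction

For a symmetric form $A$ on a Euclidean space, let $\lambda_{12}(A)$ be the sum of its two smallest eigenvalues. We call $A$ *two-positive* if $\lambda_{12}(A)>0$.

By Myers' theorem, a closed manifold with positive Ricci curvature has finite fundamental group. It is natural to ask what survives when the Ricci tensor is only two-positive. Wolfson [W] showed that this condition is preserved by connected sums. He conjectured that manifolds satisfying it are one-dimensional at large scales, in the sense that curves have bounded fill radius. Ramachandran and Wolfson [RW] proved that such a bound on the universal cover forces the fundamental group to be virtually free. They also discussed the parallel conjecture for positive isotropic curvature; see [BT, ChW] for recent work on that condition.

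Crowley and Wraith [CrW] constructed two-positive Ricci metrics on many highly connected manifolds. The best previous result on the fundamental group is due to H. Chen and Y. Zhang [CZ]. They disproved Wolfson's conjecture by perturbing the product metric on $T^2\times S^m$, $m\ge 2$, to a two-positive Ricci metric. They also proved that no small perturbation of the product metric on $T^3\times S^m$ has this property.

This leaves open the possibility of a corrected Myers theorem, with large-scale dimension two, or some other fixed number, in place of one. We show that there is no such theorem, and that there is no restriction on the fundamental group at all.

**Theorem A.** *For every $n\ge4$ and every finitely presented group $\Pi$, there is a closed connected orientable $n$-manifold with two-positive Ricci curvature and fundamental group $\Pi$.*

The dimension bound is sharp. Two-positive Ricci curvature implies positive scalar curvature, so in dimension at most three the group is virtually free [RW].

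**Theorem B.** *For every closed manifold $X$ there is $m_0$ such that $X\times S^m$ admits two-positive Ricci curvature for all $m\ge m_0$.*

In particular this applies to $T^3\times S^m$, so the local obstruction of [CZ] does not globalize. Write $\operatorname{Ric}_\phi=\operatorname{Ric}+\nabla^2\phi$ for the Bakry–Émery tensor.

**Theorem C.** *Every compact manifold $W$ of dimension at least five admits a metric and a function $\phi$ such that $\operatorname{Ric}_\phi$ is two-positive and the second fundamental form of the boundary, if there is one, is two-positive.*

**Corollary D.**

1. *For every finite complex $K$ and every $r$, there is a closed manifold $M$ with two-positive Ricci curvature and an $r$-connected map $K\to M$ that has a left homotopy inverse.*
2. *For every $k$, there is a closed manifold with two-positive Ricci curvature whose universal cover has infinite Urysohn $k$-width. That is, the cover admits no continuous map to a $k$-complex with uniformly bounded fibres.*

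**Related statements.** The analogue of Theorem A for positive biorthogonal curvature in dimension four, a different condition, is proved in [ChZ].

The 2008 preprint [La] asserts that all finitely presented groups occur for two-positive Ricci curvature in higher dimensions. It does so by quoting stability under surgeries of codimension at least $\max\{4,n-1\}$. The surgery theorems of [W, Ho] do not cover surgery on circles, because the model $\mathbb R^2\times S^{n-2}$ is not two-positive, and I know of no proof of the quoted statement. The conjectures in [RW, W] came later and were treated as open until [CZ]. That assertion does not concern $n=4$ or Theorems B and C, and it is not used here.

**Method.** The main difficulty is to attach two-dimensional cells. In Section 3 we show that, on a thin sphere bundle over a surface, one can add an arbitrarily large amount to $\lambda_{12}(\operatorname{Ric})$ by a modification supported over a prescribed region. The matrix $H$ and the Poisson correction used there appear in the torus-invariant construction of [CZ]. The new points are the localization and the ability to overcome arbitrary curvature of the base.

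Section 4 creates thin sphere bundles along curves representing arbitrary relations, using a neck of the type introduced by Perelman [P] and Colding–Naber [CN]. Section 5 attaches handles of every index in the weighted setting. Section 6 trades the weight for a sphere factor, following the principle in [Lo]. For surgery with positive Bakry–Émery curvature, compare [RT].

## 2. Preliminaries

Everything is smooth, and $g_{S^j}$ is the unit round metric. Second fundamental forms are taken with respect to the outward normal, so that Euclidean balls have positive second fundamental form.

The number $\lambda_{12}(A)$ is the minimum of the traces of $A$ on two-planes. Hence
$$\lambda_{12}(A+B)\ge\lambda_{12}(A)+\lambda_{12}(B).$$
Together with compactness, this gives the following lemma.

**Lemma 2.1.** *Let $A,P$ be continuous fields of symmetric forms over a compact space. Suppose $\lambda_{12}(P)\ge0$ everywhere, and $\lambda_{12}(A)>0$ wherever $\lambda_{12}(P)=0$. Then there is $c>0$ such that $\lambda_{12}(A+LP)\ge c$ for all large $L$.*

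The Ricci tensor of a warped product $\bar g+\rho^2g_{S^j}$ is block diagonal. Its horizontal block and its vertical eigenvalue are
$$\operatorname{Ric}_{\bar g}-j\frac{\bar\nabla^2\rho}{\rho},\qquad -\frac{\bar\Delta\rho}{\rho}+(j-1)\big(\rho^{-2}-|d\log\rho|^2\big).\tag{2.1}$$

We will need to shrink the spheres even when $\rho$ vanishes somewhere. For $0<\delta<1$, let $\mathcal F_\delta$ be the set of smooth concave functions $F:[0,\infty)\to[0,\infty)$ satisfying
$$F(q)=q\ \text{ near }0,\qquad (1-\delta)F\le qF'\le F.$$
This set is convex and contains the identity.

Let $s(q)$ be a nonincreasing function equal to $1$ near $0$ and to $1-\delta$ for large $q$. Solving $qF_1'/F_1=s$ gives an element $F_1\in\mathcal F_\delta$, because $q^2F_1''/F_1=qs'+s^2-s\le0$. The functions $F_a(q)=aF_1(q/a)$ also belong to $\mathcal F_\delta$. On any compact subset of $(0,\infty)$, for small $a$,
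$$F_a(q)=\mathrm{const}\cdot a^\delta q^{1-\delta}.\tag{2.2}$$
In particular, $F_a\to0$ uniformly on bounded sets as $a\to0$.

**Lemma 2.2 (thinning).** *Let $(M,g)$ be compact, possibly with boundary, and let $Z$ be a compact submanifold of positive codimension. Suppose that $M\setminus Z$ is fibred by spheres and that $g$ is locally a warped product $\bar g+\rho^2g_{S^j}$ there, with $j\ge1$ and $\rho\to0$ at $Z$. Let $\zeta>0$ be smooth on $M$ and constant on the spheres. For $F\in\mathcal F_\delta$, put*
$$g_F=\bar g+\big(\zeta F(\rho/\zeta)\big)^2g_{S^j}.$$
*Then $g_F=g$ near $Z$. In corresponding orthonormal frames, $\operatorname{Ric}(g_F)\ge\operatorname{Ric}(g)-C\delta I$, where $C$ is independent of $\delta$ and $F$.*

*Proof.* Put $q=\rho/\zeta$, $\tilde\rho=\zeta F(q)$ and $s=qF'/F\in[1-\delta,1]$. Differentiation gives
$$d\log\tilde\rho=s\,d\log\rho+(1-s)\,d\log\zeta,$$
$$\frac{\bar\nabla^2\tilde\rho}{\tilde\rho}=s\frac{\bar\nabla^2\rho}{\rho}+(1-s)\frac{\bar\nabla^2\zeta}{\zeta}+\frac{F''}{F}\,dq^2 .$$
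The tensor $\bar\nabla^2\rho/\rho$ is bounded, since up to sign it gives the mixed sectional curvatures of $g$. The tensor $\bar\nabla^2\zeta$ is the horizontal part of the Hessian of $\zeta$ on $M$, so it is also bounded. Therefore
$$\frac{\bar\nabla^2\tilde\rho}{\tilde\rho}\le\frac{\bar\nabla^2\rho}{\rho}+C\delta\bar g,\qquad |d\log\tilde\rho|^2\le|d\log\rho|^2+C\delta,\qquad \tilde\rho\le\rho .$$
Now apply (2.1). ∎

## 3. Creating curvature over a surface

Let $m\ge2$, and identify $\mathfrak{so}(m+1)$ with the Killing fields of $S^m$. Let $\Sigma\subset\mathbb R^2$ be a compact domain. Suppose we are given maps $V_1,V_2:\Sigma\to\mathfrak{so}(m+1)$, a function $f>0$ on $\Sigma$, and a positive definite $2\times2$ matrix function $G(x,y)$ on $\Sigma\times S^m$. Define the metric $g(G,V,\varepsilon f)$ on $\Sigma\times S^m$ by three requirements:

- the fields $X_i=\partial_i+V_i$ are orthogonal to the fibres;
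- $g(X_i,X_j)=G_{ij}$;
- the fibre metric is $\gamma=\varepsilon^2f^2g_{S^m}$.

**Proposition 3.1.** *Let $g_0=e^{2\sigma}|dx|^2$, $f>0$, $\phi$ and $V^0=(V^0_1,V^0_2)$ be given on $\Sigma$, and put*
$$Q_0=\operatorname{Scal}_{g_0}+\Delta_{g_0}\phi-m\,\frac{\Delta_{g_0}f}{f}.$$
*Let $\chi,\tilde\chi:\Sigma\to[0,1]$ be smooth, with $\tilde\chi=1$ near $\operatorname{supp}\chi$. Suppose that $Q_0\ge c>0$ on $\{\chi<1\}$.*

*Then there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, there is a metric on $\Sigma\times S^m$ with two-positive $\operatorname{Ric}_\phi$ that equals $g(e^{2\sigma}I,V^0,\varepsilon f)$ outside $\operatorname{supp}\tilde\chi\times S^m$. Moreover:*

1. *The number $\varepsilon_0$ depends only on $m$, $c$, and bounds for $\sigma,\log f,d\phi,V^0,\chi,\tilde\chi$ and finitely many of their derivatives. It does not depend on the size of $\Sigma$.*
2. *If $m\ge3$ and $V^0=0$, the metric is invariant under the reflection of $S^m$ in its last coordinate.*

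### 3.1. Curvature formulas

Consider a general metric $g=g(G,V,\varepsilon f)$, with $\phi$ a function on $\Sigma$. Repeated indices are summed. Put
$$v=\tfrac12\log\det G,\qquad p=v+m\log f-\phi,\qquad f_i=\partial_i\log f,\qquad N=G^{ij}f_iX_j,$$
$$\Gamma^k_{ij}=\tfrac12G^{kl}(X_iG_{jl}+X_jG_{il}-X_lG_{ij}).$$
For a vertical vector $U$, define endomorphisms of the horizontal space by
$$g(B_UX_i,X_j)=\tfrac12UG_{ij},\qquad g(T_UX_i,X_j)=-\tfrac12\gamma([X_i,X_j],U),\qquad J_U=B_U+T_U.$$
Let $E_a$ be a $\gamma$-orthonormal vertical frame, and write $J_a=J_{E_a}$, and similarly $B_a$ and $T_a$. The letter $S$ on an operator refers to the unit sphere.

For vertical fields $U,U'$, the brackets $[X_i,X_j]$ and $[X_i,U]$ are vertical. Since the $V_i$ are Killing on each fibre, Koszul's formula gives
$$\begin{aligned}
\nabla_{X_i}X_j&=\Gamma^k_{ij}X_k-g(J_aX_i,X_j)E_a,\\
\nabla_UX_i&=J_UX_i+f_iU,\\
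\nabla_{X_i}U&=J_UX_i+f_iU+[X_i,U],\\
\nabla_UU'&=\nabla^S_UU'-\gamma(U,U')N .
\end{aligned}$$
The weighted divergence $\operatorname{div}_\phi Y=\operatorname{div}Y-Y\phi$ satisfies
$$\operatorname{div}_\phi X_i=X_ip,\qquad \operatorname{div}_\phi U=\operatorname{div}_SU+Uv.$$
Substitute these formulas into the standard identity
$$\operatorname{Ric}_\phi(Y,Y')=\operatorname{div}_\phi(\nabla_YY')-Y(\operatorname{div}_\phi Y')-\operatorname{tr}(\nabla Y\circ\nabla Y').$$
With
$$Q_{ij}=X_k\Gamma^k_{ij}+\Gamma^k_{ij}X_kp-X_iX_jp-\Gamma^l_{ki}\Gamma^k_{lj}-mf_if_j,$$
the result is
$$\operatorname{Ric}_\phi(X_i,X_j)=Q_{ij}+\tfrac12\operatorname{div}_\phi\big([X_i,X_j]-\operatorname{grad}_\gamma G_{ij}\big)+g(J_a^2X_i,X_j)+g(J_a^2X_j,X_i),\tag{3.1}$$
$$\begin{aligned}\operatorname{Ric}_\phi(U,X_i)={}&X_k(J_U)^k_i-(J_{[X_k,U]})^k_i+(J_U)^k_i(X_kp-f_k)\\&-(J_U)^l_k\Gamma^k_{li}-g(J_UN,X_i)+f_iUv-UX_iv,\end{aligned}\tag{3.2}$$
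$$\begin{aligned}\operatorname{Ric}_\phi(U,U)={}&(m-1)g_{S^m}(U,U)-\nabla^2_Sv(U,U)-\operatorname{tr}J_U^2\\&-\operatorname{div}_\phi\big(\gamma(U,U)N\big)+2N^k\gamma\big(U,f_kU+[X_k,U]\big).\end{aligned}\tag{3.3}$$

Since $B_a$ is self-adjoint and $T_a$ is skew, $\operatorname{tr}J_a^2=\operatorname{tr}B_a^2+\operatorname{tr}T_a^2$. Also $\Delta_\gamma v=\frac12G^{ij}\Delta_\gamma G_{ij}-2\sum_a\operatorname{tr}B_a^2$. With $Q=G^{ij}Q_{ij}$, the trace of (3.1) is therefore
$$G^{ij}\operatorname{Ric}_\phi(X_i,X_j)=Q-\Delta_\gamma v-|\operatorname{grad}_\gamma v|^2+2\sum_a\operatorname{tr}T_a^2.\tag{3.4}$$
If $G=e^{2\sigma}I$, then $Q$ does not depend on $V$, and (2.1) shows that $Q=Q_0$.

### 3.2. Proof of Proposition 3.1

**Step 1: a gain on average.** Let $y_0,\dots,y_m$ be the coordinates on $S^m$. Set
$$K_i=y_0\partial_{y_i}-y_i\partial_{y_0}\quad(i=1,2),\qquad H=\begin{pmatrix}y_1&-y_2\\-y_2&-y_1\end{pmatrix},\qquad \tau_{kij}=K_kH_{ij}.$$
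The nonzero components of $\tau$ are $\tau_{111}=y_0$ and $\tau_{122}=\tau_{212}=\tau_{221}=-y_0$. Thus $\tau$ is totally symmetric and trace-free. Writing $\langle\cdot\rangle$ for the average over $S^m$, we have
$$\langle\tau\rangle=0,\qquad \langle|\tau|^2\rangle=\frac4{m+1}.$$

Fix $\Lambda$ so that $Q_0+\Lambda^2\chi^2e^{-2\sigma}/(m+1)\ge c$ on all of $\Sigma$. For small $\delta>0$, put
$$G^\delta=e^{2\sigma}\exp(\delta\chi H),\qquad V_i=(1-\tilde\chi)V_i^0+\tilde\chi\,\frac{\Lambda}{\delta}K_i .$$
Below, constants in $O(\cdot)$ are independent of $\delta$ and $\varepsilon$. Constants in $O_\delta(\cdot)$ may depend on $\delta$ but not on $\varepsilon$.

Near $\operatorname{supp}\chi$ we have $X_k=\partial_k+\Lambda\delta^{-1}K_k$, and off $\operatorname{supp}\chi$ we have $G^\delta=e^{2\sigma}I$. Hence everywhere
$$X_kG^\delta_{ij}=e^{2\sigma}\big(2\,\partial_k\sigma\,I_{ij}+\Lambda\chi\tau_{kij}\big)+O(\delta),\qquad \Gamma^k_{ij}=\mathring\Gamma^k_{ij}+\tfrac12\Lambda\chi\tau_{kij}+O(\delta),\tag{3.5}$$
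where $\mathring\Gamma$ denotes the Christoffel symbols of $g_0$. These estimates also hold after taking any fixed number of ordinary derivatives in $(x,y)$.

Let $Q^\delta$ be the function $Q$ for $(G^\delta,V)$. Since $\operatorname{tr}H=0$, we have $v=2\sigma$, so $p$ depends only on $x$. Put $\Gamma^k=G^{ij}\Gamma^k_{ij}$. The identity $X_kG^{ij}=-\Gamma^i_{kl}G^{lj}-\Gamma^j_{kl}G^{il}$ gives
$$Q^\delta=X_k\Gamma^k+\Gamma^k\partial_kp-G^{ij}(\partial_i\partial_jp+mf_if_j)+G^{ij}\Gamma^l_{ki}\Gamma^k_{lj}.$$
Killing fields are divergence-free, so $\langle X_k\Gamma^k\rangle=\partial_k\langle\Gamma^k\rangle$. Now insert (3.5). The terms linear in $\tau$ have average zero, and we obtain
$$\langle Q^\delta\rangle=Q_0+\frac{\Lambda^2\chi^2e^{-2\sigma}}{m+1}+O(\delta)\ \ge\ c-O(\delta).\tag{3.6}$$

**Step 2: a pointwise gain.** On each fibre, solve
$$\Delta_Sw=f^2\big(Q^\delta-\langle Q^\delta\rangle\big),\qquad\langle w\rangle=0.$$
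The solution is smooth in $(x,y)$, is independent of $\varepsilon$, and vanishes off $\operatorname{supp}\chi$. Our metric is
$$g=g\big(e^{\varepsilon^2w}G^\delta,V,\varepsilon f\big).$$
For this metric, $v=2\sigma+\varepsilon^2w$ and $Q=Q^\delta+O_\delta(\varepsilon^2)$. Also $T_a=O_\delta(\varepsilon)$.

In an orthonormal frame adapted to the horizontal and vertical spaces, write
$$\operatorname{Ric}_\phi=\begin{pmatrix}A&M\\M^{T}&D\end{pmatrix}.$$
Since $\Delta_\gamma v=Q^\delta-\langle Q^\delta\rangle$, equations (3.4) and (3.6) give
$$\operatorname{tr}A\ge c-O(\delta)-O_\delta(\varepsilon^2).\tag{3.7}$$

**Step 3: the other entries.** Every term of order $\varepsilon^{-2}$ in (3.1) contains a fibre derivative of $G^\delta$. Thus
$$\|A\|\le O(\delta)\varepsilon^{-2}+O_\delta(1).$$
Let $U$ be a fixed local unit field on the unit sphere. Then $B_U=O(\delta)+O_\delta(\varepsilon^2)$, while $T_U$ and its derivatives are $O_\delta(\varepsilon^2)$. By (3.3),
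$$D\ge(\varepsilon f)^{-2}\big(m-1-O(\delta)-O_\delta(\varepsilon^2)\big)I.$$

In (3.2), all terms except the first two are $O(\delta)+O_\delta(\varepsilon^2)$. Up to $O_\delta(\varepsilon^2)$, the first two terms equal the following expression, evaluated at $G=G^\delta$:
$$\tfrac12(X_kG^{kl})\,UG_{li}+\tfrac12G^{kl}\,U(X_kG_{li})=\tfrac12\Lambda\chi\,U(\tau_{kki})+O(\delta)=O(\delta).$$
Here we used (3.5) and the fact that $\tau$ is trace-free. After normalizing $U$ in the metric $g$, we get
$$\|M\|\le O(\delta)\varepsilon^{-1}+O_\delta(\varepsilon).$$

**Step 4: the eigenvalues.** Take $\delta$ small and then $\varepsilon$ small. Then $D\ge(\|A\|+\kappa)I$ with $\kappa=c_1\varepsilon^{-2}$, where $c_1>0$ is independent of $\delta$. By Young's inequality,
$$\operatorname{Ric}_\phi\ge\big(A-\kappa^{-1}\|M\|^2I\big)\oplus(D-\kappa I).$$
The two smallest eigenvalues on the right are those of the first block. By (3.7),
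$$\lambda_{12}(\operatorname{Ric}_\phi)\ge\operatorname{tr}A-2\kappa^{-1}\|M\|^2\ge c-O(\delta)-O_\delta(\varepsilon^2).$$
This is positive if we first fix $\delta$ small and then take $\varepsilon$ small.

All estimates are pointwise in $x$, and the only operator inverted is the Laplacian of the unit sphere. This proves (1). If $m\ge3$, then $H$, $K_1$ and $K_2$ are invariant under $y_m\mapsto-y_m$. When $V^0=0$, so is $w$, by uniqueness. This proves (2). ∎

## 4. Proof of Theorem A

Fix $n\ge4$ and put $m=n-2$. We first construct two model pieces.

### 4.1. A cap and a neck

For $\ell>0$ and $R\in SO(m+1)$, let $\mathcal C(\varepsilon,\ell,R)$ be the quotient of
$$\big([1,4]\times\mathbb R\times S^m,\ \ dt^2+dz^2+\varepsilon^2f(t)^2g_{S^m}\big),\qquad f(t)=2\sqrt t,$$
by the map $(t,z,y)\mapsto(t,z+\ell,Ry)$.

**Lemma 4.1.** *There is $\varepsilon_*\in(0,1)$, depending only on $m$, with the following property. If $\varepsilon<\varepsilon_*$, $\ell\ge20\pi$ and $R\in SO(m+1)$, then $D^2\times S^m$ has a two-positive Ricci metric with a boundary collar isometric to the part $3\le t\le4$ of $\mathcal C(\varepsilon,\ell,R)$. The boundary corresponds to $t=4$.*

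*Proof.* Write $R=\exp\xi$, with $|\xi|$ bounded in terms of $m$. The fibre coordinate $\exp(-z\xi/\ell)y$ trivializes the sphere bundle. In this trivialization the horizontal lift of $\partial_z$ is $\partial_z-\xi/\ell$.

Let $\varrho=\ell/2\pi\ge10$. On the punctured plane, put $t=\varrho\log(|x|/\varrho)$ and $z=\varrho\arg x$. Then
$$dt^2+dz^2=e^{-2t/\varrho}|dx|^2.$$
Let $\Sigma$ be the disc $|x|\le\varrho e^{4/\varrho}$. Fix a cutoff $\beta(t)$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. Set
$$\sigma=-\beta(t)\,t/\varrho,\qquad V^0_i\,dx^i=-\beta(t)\,(\xi/\ell)\,dz,\qquad\phi=0.$$
Extend $f$ to a fixed positive function of $t$ that is constant for $t\le0$. Choose fixed cutoffs with $\chi=1$ for $t\le1$, $\chi=0$ for $t\ge2$, $\tilde\chi=1$ for $t\le5/2$, and $\tilde\chi=0$ for $t\ge3$.

For $1\le t\le4$ we have $Q_0=m/(4t^2)\ge m/64$. All the data are constant for $t\le-1$. On $-1\le t\le4$, the function $t$, the form $dz$, and all their Euclidean derivatives are bounded independently of $\varrho\ge10$. So Proposition 3.1 applies with a uniform $\varepsilon_0$. ∎

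The next lemma is a version of the necks in [P, CN]. We use an elementary joining fact. Two germs of increasing functions with negative second derivative can be joined by a function of the same kind, after translating one of them, provided the left germ has smaller value and larger slope. To see this, choose the gap so that the slope of the chord lies strictly between the two given slopes.

**Lemma 4.2.** *Let $0<r_0<\pi/2$ and $\cos r_0<b<1$. Let $k_\tau$, $0\le\tau\le1$, be a smooth path of metrics on $S^m$ with a common volume form and with $\operatorname{Ric}(k_\tau)\ge(m-1)b^2k_\tau$.*

*Then the germ at $r_0$ of $dr^2+\sin^2r\,k_0$ extends to the left to a metric $dr^2+w(r)^2k_{\tau(r)}$ of positive Ricci curvature. Near its left end, $\tau=1$, $w>0$, $0<w'<b$ and $w''<0$.*

*Proof.* Choose $b_1\in(\cos r_0,b)$, and $s_0>0$ with $b_1s_0<\sin r_0$. For large $T$ put $\kappa=T^{-3/2}$. On $[s_0e^{-T},s_0]$ set
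$$w(s)=b_1s_0(s/s_0)^{1-\kappa},\qquad\tau(s)=\tau_0\big(T^{-1}\log(s_0/s)\big).$$
Here $\tau_0:[0,1]\to[0,1]$ equals $0$ near $0$ and $1$ near $1$. Since $\kappa T\to0$, both $w/s$ and $w'$ tend uniformly to $b_1$ as $T\to\infty$.

The slices of $ds^2+w^2k_{\tau(s)}$ have shape operator $A=(1-\kappa)s^{-1}I+A_0$. The term $A_0$ is trace-free, because the volume form is fixed. Moreover $A_0=O(T^{-1}s^{-1})$, and both $\partial_sA_0$ and $\operatorname{div}A_0$ are $O(T^{-1}s^{-2})$. For a unit vector $Y$ tangent to a slice, the hypersurface equations give
$$\operatorname{Ric}(\partial_s,\partial_s)=-m\,w''/w-\operatorname{tr}A_0^2=s^{-2}\big(m\kappa(1-\kappa)+O(T^{-2})\big),$$
$$\operatorname{Ric}(\partial_s,Y)=(\operatorname{div}A_0)(Y)=s^{-2}O(T^{-1}),$$
$$\begin{aligned}\operatorname{Ric}(Y,Y)&=\operatorname{Ric}_{\rm slice}(Y,Y)-g\big((\partial_sA+(\operatorname{tr}A)A)Y,Y\big)\\&\ge s^{-2}\big((m-1)(b^2/b_1^2-1)-o(1)\big).\end{aligned}$$
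Since $\kappa\gg T^{-2}$, the Ricci tensor is positive definite for large $T$.

Join the germ of $w$ at $s_0$ to the germ of $\sin r$ at $r_0$, keeping $\tau=0$. In the joining region, $w''<0$ and $0<w'<b$. There the radial Ricci curvature is $-mw''/w>0$, the mixed terms vanish, and the tangential Ricci curvature is at least $-w''/w+(m-1)(b^2-w'^2)/w^2>0$. ∎

### 4.2. The construction

**Step 1: a two-complex.** Choose a closed surface of positive genus whose fundamental group surjects onto $\Pi$. The kernel is normally generated by finitely many immersed closed curves in general position. After adding null-homotopic curves, we may assume that their union is a connected four-valent graph $P^1$ whose complementary regions are discs.

Attach a disc to the surface along each curve. This gives a two-complex $P$ with one-skeleton $P^1$ and $\pi_1(P)=\Pi$.

Three sheets meet along each edge: two from the surface and one from an attached disc. The link of each vertex is the complete graph on four vertices. Indeed, the four sectors of the surface form a square, and the two attached sheets give its diagonals.

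**Step 2: realizing the relations by geodesics.** We need a rotationally symmetric form of Wolfson's connected-sum neck. Let $\beta:[0,\frac12]\to[0,1]$ equal $1$ on $[0,\frac14]$ and $0$ near $\frac12$. For small $a>0$, put
$$E(w)=w^2+a\beta(w)/w.$$
Then $(wE)'>0$ on $(0,\frac12]$. There is $w_0\in(0,\frac14)$ with $E(w_0)=1$, $E'(w_0)<0$, and $0<E<1$ on $(w_0,\frac12]$.

Solve $w''=-E'(w)/2$ with $w(0)=w_0$ and $w'(0)=0$, in both directions, until $w=\frac12$. The solution satisfies $w'^2=1-E(w)$. Thus, near each end, the metric $dr^2+w^2g_{S^{n-1}}$ agrees with the unit sphere near a geodesic sphere of radius $\pi/6$.

Its tangential and radial sectional curvatures are
$$K_t=\frac{E}{w^2}>0,\qquad K_r=\frac{E'}{2w}>-\frac{K_t}{2}.$$
Its Ricci eigenvalues are $(n-1)K_r$, once, and $K_r+(n-2)K_t>0$. Since $nK_r+(n-2)K_t>0$ for $n\ge4$, the neck has two-positive Ricci curvature.

For each vertex of $P^1$, take a unit sphere $S^n\subset\mathbb R^3\times\mathbb R^{m}$. On $S^2=S^n\cap\mathbb R^3$, mark the four vertices of a regular tetrahedron and the six shortest arcs joining them. Identify this graph with the link of the vertex. Remove the four disjoint balls of radius $\pi/6$ about the marked points.

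An edge of $P^1$ pairs two marked points $x,x'$. Its three sheets match the three arcs at $x$ with the three arcs at $x'$. The arcs meet at angles $2\pi/3$, so this matching is induced by a linear isometry $\alpha:T_xS^2\to T_{x'}S^2$. Insert a neck using the identification $\alpha\oplus\alpha'$, where $\alpha'\in O(m)$ is chosen to make the gluing compatible with fixed orientations of the spheres.

We obtain a closed oriented manifold $M_0$ with two-positive Ricci curvature. The arcs, continued radially through the necks, form disjoint embedded closed geodesics $c_1,\dots,c_\nu$, one for each two-cell of $P$. The natural collapsing map $M_0\to P^1$ is an isomorphism on $\pi_1$ and sends the $c_i$ to the attaching loops. Hence
$$\pi_1(M_0)/\langle\!\langle c_1,\dots,c_\nu\rangle\!\rangle=\Pi.\tag{4.1}$$

The group $O(m)$ acts isometrically on each piece, and these actions agree up to conjugation. Their orbits are therefore globally defined. The fixed points form a totally geodesic surface $Z$ containing the $c_i$. A curve $c_i$ is allowed to be one-sided in $Z$.

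Off $Z$ the orbits are spheres $S^{m-1}$. Every metric invariant under these local actions is locally a warped product $\bar g+\rho^2g_{S^{m-1}}$ there, because the isotropy group $O(m-1)$ fixes no nonzero vector tangent to the orbit.

**Step 3: a product metric near the geodesics.** Use Fermi coordinates along $c_i$, defined by a parallel normal frame. Let $z$ be arclength and $r$ the distance to $c_i$. The normal holonomy $R_i$ lies in $(O(1)\times O(m))\cap SO(m+1)$.

The metric
$$g_1=dz^2+dr^2+\sin^2r\,g_{S^m}$$
is well defined near $c_i$. It is invariant and has two-positive Ricci curvature. Since $c_i$ is a geodesic, $g_1$ differs from the given metric $g$ by $O(r^2)$.

We interpolate with a logarithmic cutoff, as in [BH]. For small $a$, choose $\beta(r)\in[0,1]$ equal to $1$ for $r\le a^2$ and to $0$ for $r\ge a$, with $|r\beta'|+|r^2\beta''|\le C/|\log a|$. As $a\to0$, the metric $g+\beta(g_1-g)$ tends to $g$ in $C^1$. Its second derivatives are $(1-\beta)\partial^2g+\beta\,\partial^2g_1+o(1)$. Its Ricci tensor is therefore
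$$(1-\beta)\operatorname{Ric}(g)+\beta\operatorname{Ric}(g_1)+o(1),$$
which is two-positive for small $a$.

We may thus assume that $g$ is invariant and equals $g_1$ on disjoint tubes $\{r\le3r_0\}$, for some small $r_0$. Let $M_1$ be the complement of the tubes $\{r<r_0\}$.

**Step 4: making the normal spheres small.** On the tubes write $g_{S^m}=d\theta^2+\sin^2\theta\,g_{S^{m-1}}$, so that $\rho=\sin r\sin\theta$. Let $\zeta>0$ be a function of $r$ on $M_1$ that equals $\sin r$ for $r\le2r_0$ and is constant outside the tubes $\{r<3r_0\}$.

For $r_0\le r\le2r_0$, the metric of Lemma 2.2 is
$$g_F=dz^2+dr^2+\sin^2r\,h_F,\qquad h_F=d\theta^2+F(\sin\theta)^2g_{S^{m-1}}.$$
Fix $b\in(\cos r_0,1)$. Apply Lemma 2.2 to $M_1$, and also to the unit sphere $S^m$ with $\zeta=1$. We find $\delta>0$ such that, for every $F\in\mathcal F_\delta$, the metric $g_F$ has two-positive Ricci curvature and
$$\operatorname{Ric}(h_F)\ge(m-1)b^2h_F .$$
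By (2.2), we can choose $F\in\mathcal F_\delta$ so that
$$\eta:=\big(\operatorname{Vol}(h_F)/\operatorname{Vol}(g_{S^m})\big)^{1/m}<\varepsilon_*/2.$$

The functions $(1-\tau)F+\tau\,\mathrm{id}$ lie in $\mathcal F_\delta$ and are at least $F$. They define a path of metrics from $h_F$ to $g_{S^m}$, all of volume at least $\operatorname{Vol}(h_F)$. Scale each of them down to volume $\operatorname{Vol}(h_F)$. This preserves the lower Ricci bound.

Next use Moser's argument to make the volume form constant. If one uses the gradients of the solutions of the relevant Poisson equations, the resulting diffeomorphisms commute with $O(1)\times O(m)$. We obtain an invariant path $k_\tau$ as in Lemma 4.2, with $k_0=h_F$ and with $k_1$ equivariantly isometric to $\eta^2g_{S^m}$.

**Step 5: capping.** Continue the metric $dr^2+\sin^2r\,h_F$ inward by Lemma 4.2. It ends as a warped product with round fibres, whose radius has negative second derivative and slope in $(0,\eta)$.

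Put $\varepsilon=2\eta<\varepsilon_*$. For small $\mu>0$, consider the function $s\mapsto\mu\varepsilon f(s/\mu)$ on $[\mu,4\mu]$, where $f(t)=2\sqrt t$. At its right end it has slope $\eta$ and arbitrarily small value. By the joining fact, we can continue the radius inward to this function. The second derivative stays negative and all slopes lie in $(0,1)$, so the Ricci curvature stays positive.

Take the product with the $z$-line and divide by the holonomy $R_i$. This gives a two-positive extension of $(M_1,g_F)$ at each boundary component.

Use the same $\mu$ at all components, and multiply the whole metric by $\mu^{-2}$. The $i$-th end is now $\mathcal C(\varepsilon,\ell_i/\mu,R_i)$, where $\ell_i$ is the length of $c_i$. For small $\mu$, all the lengths $\ell_i/\mu$ exceed $20\pi$. Replace the part $t\le3$ of each end using the cap of Lemma 4.1.

The resulting closed orientable manifold has two-positive Ricci curvature. It is obtained from $M_0$ by surgery on the circles $c_i$. Since $n\ge4$, van Kampen's theorem and (4.1) show that its fundamental group is $\Pi$. ∎

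## 5. Proof of Theorem C

Call a compact manifold $W$ of dimension $n\ge5$ *admissible* if it satisfies the conclusion of Theorem C.

It suffices to arrange $\lambda_{12}(\operatorname{Ric}_\phi)>0$ and $\lambda_{12}(\mathrm{II})\ge0$. Indeed, take a function $\psi$ with $\psi=0$ and $\partial_\nu\psi=1$ on $\partial W$. For small $a>0$, the metric $e^{2a\psi}g$ keeps the first inequality and makes the second strict.

A disjoint union of Euclidean balls with $\phi=|x|^2$ is admissible. Every compact manifold has a handle decomposition. So it is enough to show that attaching a handle of index $q\ge1$ preserves admissibility.

### 5.1. Prescribing the boundary metric

**Lemma 5.1.** *Let $W$ be admissible, and let $h$ be any metric on $\partial W$. Then $W$ carries a metric $g$ and functions $\phi,\omega$ with the following properties.*

1. *On a collar $t\le0$ of $\partial W=\{t=0\}$, we have $g=dt^2+u(t)^2h$, $\phi=0$ and $\omega=\omega(t)$, where $u,u',\omega',\omega''>0$.*
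2. *We have $\lambda_{12}(\nabla^2\omega)\ge0$ everywhere, and $\operatorname{Ric}_\phi$ is two-positive wherever equality holds.*

*Proof.* Start with an admissible pair $(g,\phi)$. Write $g=dt^2+h_t$ on a collar $-a\le t\le0$, so thin that the shape operators $A_t=\frac12h_t^{-1}\partial_th_t$ are two-positive.

Multiply $h_t$ by $e^{2\psi(t)}$, where $\psi=0$ near $-a$, $\psi'\ge0$, and $\psi'(0)$ is large. This adds $\psi'I$ to $A_t$. So $A_t$ remains two-positive, and $\partial_th_t$ is now positive definite at $t=0$.

For large $T$, extend the path $h_t$ to $[0,T]$ so that $\partial_th_t>0$ there and $h_t=e^{2t}h$ near $T$. To do this, join the two end germs by a straight segment and smooth the corners. This works because positive definite forms make up an open convex cone. Extend $\phi$ so that it vanishes near $T$.

Choose $C\ge\sup\|A_t\|$. Let $\omega=0$ off the collar, and put
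$$\omega'(t)=\exp\Big(Ct-\frac1{t+a}\Big)\qquad(t>-a).$$
For $t>-a$, the Hessian of $\omega$ has blocks $\omega''$ and $\omega'A_t$, with $\omega''>C\omega'$. It is therefore two-positive. Elsewhere $(g,\phi)$ is unchanged and $\nabla^2\omega=0$.

Finally translate $t$. Adding a collar has not changed the diffeomorphism type of $W$. ∎

### 5.2. Growing a cylinder from the attaching region

Let $d=n-q$, and let $N\cong S^{q-1}\times D^d\subset\partial W$ be the attaching region, with its given parametrization. Choose $h$ so that $N$ is the Riemannian product of a unit sphere $S^{q-1}$ and a unit hemisphere $S^d_+$. For $d=1$ the second factor is an interval, with arclength coordinate $y$. For $d=0$ it is a point. In every case $\partial N$ is totally geodesic or empty.

Apply Lemma 5.1. Extend $u$ and $\omega$ to $[0,5]$ so that
$$\omega',\omega''>0,\qquad u'>0\ \text{ on }[0,4),\qquad u=u_0\ \text{ is constant on }[4,5].$$
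Give $\partial W\times[0,5]$ the metric $g=dt^2+u^2h$. Let $\Omega$ be the domain
$$(\partial W\times[0,1])\cup(N\times[0,5]),$$
with the corner along $\partial N\times\{1\}$ filled in smoothly within $t<2$.

Let $\partial_+\Omega$ be the part of its boundary other than $\partial W\times\{0\}$ and $\operatorname{int}N\times\{5\}$. We round the corner so that the outward normal satisfies $dt(\nu)\ge0$ on $\partial_+\Omega$. For $t\ge2$, the hypersurface $\partial_+\Omega$ is $\partial N\times[2,5]$, which is totally geodesic.

We now correct the second fundamental form of $\partial_+\Omega$ while keeping the level sets of $t$ convex. Consider a metric
$$\hat g=dt^2+e^{2\psi}u^2h$$
on $\Omega$, where $\psi=0$ and $\partial_\nu\psi=k(t)$ on $\partial_+\Omega$. Its second fundamental form there is
$$\widehat{\mathrm{II}}=\mathrm{II}+k(t)\,(g-dt^2)|_{T\partial_+\Omega}.$$
The restriction of $g-dt^2$ to any hyperplane has $\lambda_{12}\ge1$. Choose $k\ge0$ to be a large constant for $t\le2$ and zero for $t\ge3$. Then $\lambda_{12}(\widehat{\mathrm{II}})\ge0$ on all of $\partial_+\Omega$.

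To construct $\psi$, let $s\le0$ be the signed distance to $\partial_+\Omega$. Given $\kappa>0$, choose a compactly supported function $\beta$ on $(-\infty,0]$ with
$$\beta(0)=0,\qquad\beta'(0)=1,\qquad-\kappa\le\beta'\le1.$$
For small $a$, put $\psi=k(t)\,a\,\beta(s/a)$. This has the required boundary values, and it vanishes near $t=0$ and for $t\ge3$. Since $dt(\nu)\ge0$, we have $-O(a)\le\partial_ts\le1$ on its support. Hence
$$\partial_t\psi\ge-\kappa\max k-O(a).$$
Choose $\kappa$ small and then $a$ small. Then $\partial_t\psi+u'/u>0$ for $t<4$. Consequently
$$\hat\nabla^2\omega=\omega''dt^2+\omega'\Big(\partial_t\psi+\frac{u'}u\Big)(\hat g-dt^2)$$
is positive definite on $\Omega\cap\{t<4\}$, and it is nonnegative for $t\ge4$.

Extend $\phi$ over $\Omega$ so that, for $t\ge4$, it equals $y^2$ if $d=1$ and $0$ otherwise. On the product region $N\times[4,5]$, the tensor $\operatorname{Ric}_{\phi+\omega}$ is block diagonal. It is positive on $\partial_t$ and on the hemisphere factor. On the factor $S^{q-1}$ it is positive, except for a single zero eigenvalue when $q=2$. So it is two-positive on this region.

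Apply Lemma 2.1 on $W\cup\Omega$, with $A=\operatorname{Ric}_{\phi+\omega}$ and $P=\nabla^2\omega$. For large $L$, the tensor $\operatorname{Ric}_{\phi+L\omega}$ is two-positive everywhere. Fix such an $L$ and write $\Phi(t)=L\omega(t)$.

Our manifold now ends in the product $N\times[4,5]$, with weight $\Phi(t)$, plus $y^2$ if $d=1$. Here $\Phi',\Phi''>0$. It remains to close this end with $D^q\times S^d_+$.

### 5.3. Closing the cylinder

**The case $q\ne2$.** On the product end, all eigenvalues of the Bakry–Émery tensor orthogonal to $\partial_t$ are at least some $c>0$. The remaining eigenvalue is $\Phi''$. Prolong the cylinder, and extend $\Phi$ with $\Phi''>-c$ until it becomes constant. This preserves two-positivity.

If $q=1$, join the two identical ends.

If $q\ge3$, close the factor $S^{q-1}$ with a rotationally symmetric disc of nonnegative curvature that is cylindrical near its boundary and round near its centre. On the product of this disc with $S^d_+$, the Bakry–Émery tensor is nonnegative and can vanish only in the radial direction. It is therefore two-positive.

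**The case $q=2$.** Now $d=n-2\ge3$. Choose a conformal metric on a planar disc $\Sigma$ that is, near the boundary, a flat cylinder of circumference $2\pi u_0$. Let $t'$ be the inward distance from the boundary. Choose a weight on $\Sigma$ that equals
$$(\Phi'(5)+1)\,t'+t'^2$$
near the boundary. Take $f=1$ and $V^0=0$. Then $Q_0=2$ near the boundary.

Proposition 3.1, with cutoffs supported in the interior, gives a number $\varepsilon>0$ and a two-positive weighted metric on $\Sigma\times S^d$. Near the boundary this metric is a product with fibre radius $\varepsilon$. By part (2) of the proposition, $\Sigma\times\partial S^d_+$ is totally geodesic. Our cap is $\Sigma\times S^d_+$.

To connect the cap to the end, use the metric
$$dt^2+u_0^2g_{S^1}+r(t)^2g_{S^d_+},\qquad5\le t\le5+T.$$
Here $r(t)=r_1((t-5)/T)$, where $r_1$ is a fixed positive function on $[0,1]$ that equals $u_0$ near $0$ and $\varepsilon$ near $1$.

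For large $T$, extend $\Phi$ over this interval so that $\Phi''\ge T^{-3/2}$ and so that $\Phi$ joins the weight on the cap smoothly, up to an additive constant. This is possible because $\Phi'$ has to increase by $1$, both end germs have positive second derivative, and $T\cdot T^{-3/2}\to0$. In particular, $\Phi'$ is bounded independently of $T$.

The Bakry–Émery eigenvalues on this piece are
$$\Phi''-d\,\frac{r''}r\ \ge\ T^{-3/2}-O(T^{-2}),\qquad 0,\qquad\frac{d-1}{r^2}+O(T^{-1}).$$
The zero eigenvalue is simple, so the tensor is two-positive for large $T$.

In both cases, the added side boundary is totally geodesic. The resulting manifold is $W$ with the prescribed $q$-handle attached. It satisfies $\lambda_{12}(\operatorname{Ric}_\phi)>0$ and $\lambda_{12}(\mathrm{II})\ge0$, so it is admissible. ∎

## 6. Proofs of Theorem B and Corollary D

**Theorem 6.1.** *Let $W$ be any compact manifold of dimension at least five. For all large $m$, the closed manifold*
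$$M=\partial(W\times D^{m+1})=(W\times S^m)\cup(\partial W\times D^{m+1})$$
*admits two-positive Ricci curvature.*

*Proof.* By Theorem C and Lemmas 5.1 and 2.1, there is a pair $(g,\phi)$ on $W$ with two-positive $\operatorname{Ric}_\phi$, such that $g=dt^2+u(t)^2h$ with $u'>0$ near $\partial W=\{t=0\}$. If $\partial W$ is empty, ignore the collar below and take $\rho_0=1$.

Attach $\partial W\times[0,1]$. Extend $u$ and $\phi$ so that $u'>0$ on $[0,1)$ and so that, near $t=1$,
$$u=u_1-(1-t)^2,\qquad\phi=0.$$
Choose a function $\rho_0$ that is a positive constant on $W$, depends only on $t$ on the new collar, satisfies $\rho_0''<0$ on $(0,1)$, and equals $\sin(1-t)$ near $t=1$.

The tensor $P=-\nabla^2\rho_0/\rho_0$ vanishes on $W$. On the new collar its eigenvalues are $-\rho_0''/\rho_0$ and $-\rho_0'u'/(\rho_0u)$. These are positive for $0<t<1$, and they tend to $1$ and $2/u_1$ as $t\to1$.

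Put $\rho=e^{-\phi/m}\rho_0$. Then $g+\rho^2g_{S^m}$ defines a smooth metric on $M$, with the spheres collapsing along $Z=\{t=1\}$. By (2.1), its horizontal Ricci block is
$$A+mP-\frac1m\,d\phi^2,\qquad A=\operatorname{Ric}_\phi+\frac{d\phi\otimes d\rho_0+d\rho_0\otimes d\phi}{\rho_0}.$$
The tensor $A$ is independent of $m$, is continuous up to $t=1$, and is two-positive on $W$. By Lemma 2.1, the horizontal block is uniformly two-positive for all large $m$.

On a fixed neighbourhood $\mathcal U$ of $Z$, the horizontal block is positive definite for large $m$, and the vertical eigenvalue is $\operatorname{tr}P+m-1$. So the whole Ricci tensor is uniformly positive on $\mathcal U$.

Fix such an $m\ge2$, and apply Lemma 2.2 with $\zeta=1$. For small $\delta$, replacing $\rho$ by $F(\rho)$, for any $F\in\mathcal F_\delta$, keeps the horizontal block two-positive and keeps the Ricci tensor positive on $\mathcal U$.

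Take $F=F_a$. Outside $\mathcal U$ the function $\rho$ is bounded below, so (2.2) applies for small $a$. There the horizontal block is independent of $a$, while the vertical eigenvalue tends uniformly to $+\infty$ as $a\to0$. For small $a$, the Ricci tensor is therefore two-positive everywhere. ∎

*Proof of Theorem B.* Apply Theorem 6.1 to $W=X\times D^5$. Then $M=X\times S^{m+5}$. ∎

*Proof of Corollary D.* For (1), let $W$ be a compact smooth regular neighbourhood of $K$ in a Euclidean space of dimension at least five. Let $M$ be as in Theorem 6.1. The inclusion $W\times\{\mathrm{pt}\}\to M$ is a section of the projection $M\to W$. It is $(m-1)$-connected, since $M$ is obtained from $W\times\{\mathrm{pt}\}$ by attaching cells of dimension at least $m$. Take $m>r$ large.

For (2), apply Theorem B to $T^{k+1}$. The universal cover of $T^{k+1}\times S^m$ is bi-Lipschitz to the product $\mathbb R^{k+1}\times S^m$. By Lebesgue's covering theorem, $\mathbb R^{k+1}$ has infinite Urysohn $k$-width, and hence so does this cover. ∎

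**Remaining questions.** The number $m_0$ in Theorem B depends on $X$, and the proof gives no useful estimate for it. In particular, we do not decide whether $T^3\times S^2$ admits two-positive Ricci curvature. We also do not decide whether Theorem C holds in dimension four.

## References

[BH] C. Bär and B. Hanke, *Local flexibility for open partial differential relations*, Comm. Pure Appl. Math. 75 (2022).

[BT] S. Brendle and R. Tsiamis, *Ricci flow on manifolds with positive isotropic curvature in all dimensions*, arXiv:2610.02325.

[CZ] H. Chen and Y. Zhang, *Metrics with positive Ricci eigenvalue sums on $\mathbb T^k\times\mathbb S^m$*, arXiv:2609.15814.

[ChZ] Z. Chen and H. Zhang, *Fundamental groups of closed four-manifolds with positive biorthogonal curvature*, arXiv:2611.20037.

[ChW] T.-K. A. Chow and Y. Wang, *Rigidity and flexibility under positive isotropic curvature*, arXiv:2609.11702.

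[CN] T. Colding and A. Naber, *Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications*, Geom. Funct. Anal. 23 (2013).

[CrW] D. Crowley and D. Wraith, *Intermediate curvatures and highly connected manifolds*, arXiv:1704.07057.

[Ho] S. Hoelzel, *Surgery stable curvature conditions*, arXiv:1303.6531.

[La] M.-L. Labbi, *A note on two-positive Ricci curvature and positive Einstein curvature*, arXiv:0807.1662.

[Lo] J. Lott, *Some geometric properties of the Bakry–Émery–Ricci tensor*, Comment. Math. Helv. 78 (2003).

[P] G. Perelman, *Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers*, in Comparison Geometry, MSRI Publ. 30, 1997.

[RW] M. Ramachandran and J. Wolfson, *Fill radius and the fundamental group*, J. Topol. Anal. 2 (2010); arXiv:0906.4497.

[RT] P. Reiser and F. Tripaldi, *Surgery and positive Bakry–Émery Ricci curvature*, Calc. Var. Partial Differential Equations.

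[W] J. Wolfson, *Manifolds with $k$-positive Ricci curvature*, in Variational Problems in Differential Geometry, London Math. Soc. Lecture Note Ser. 394, Cambridge University Press.
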